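\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{teorema}{Theorem}[section]
\newtheorem{lema}[teorema]{Lemma}
\newtheorem{coro}[teorema]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teorema]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[teorema]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\om}{\omega}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bo}{{\mathbf 0}}

\begin{document}

\title{An elementary proof of the pre-normal form for cuspidal foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pre-normal form of Fern\'andez-S\'anchez, Mozo-Fern\'andez and Neciosup for germs of codimension one holomorphic foliations with separatrix $z^2+\varphi(\bx)=0$. The coordinates are built from one blow-up and the classical theorems of Frobenius, of Weierstrass and of the implicit function. The arbitrary function in the resulting form depends on one variable instead of two.
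\end{abstract}

\maketitle

\section{Preliminaries and statement of the result}

The aim of this paper is to prove, by elementary means, the main theorem of \cite{FMN}, which provides an explicit generator for every cuspidal foliation in $(\CC^{n+1},\bo)$. We first fix the terminology and review what is known, starting with dimension two.

Coordinates are written $(\bx,z)=(x_1,\ldots,x_n,z)$, and $\OO_n=\CC\{\bx\}$. The order at the origin of a function or a form is denoted by $\nu_0$. A germ of codimension one foliation $\FF$ is generated by a holomorphic 1-form
$$
\om=A\,dz+\sum_{i=1}^n A_i\,dx_i,\qquad \om\wedge d\om=0,
$$
with coprime coefficients. A hypersurface with reduced equation $f=0$ is \emph{invariant}, or a \emph{separatrix}, when $f$ divides $\om\wedge df$.

In dimension two, the formal study of nilpotent singularities goes back to F.~Takens \cite{Takens}. D.~Cerveau and R.~Moussu \cite{CeMo} wrote the cuspidal ones as $d(z^2+x^m)+g(x,z)(2x\,dz-mz\,dx)$. E.~Str\'o\.zyna and H.~\.Zo\l\k{a}dek \cite{SZ} proved that Takens' form can be chosen convergent, and that $g$ can be chosen independent of $z$.

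In dimension three, the separatrices $z^2+x^py^q=0$ were treated in \cite{FM}. In any dimension, J.-P.~Dufour and M.~Zhitomirskii \cite{DZ} made $\om$ polynomial in $z$ by a formal change of coordinates, and F.~Loray \cite{Loray} did so by an analytic one. Loray's preparation theorem is proved by gluing foliated manifolds into a family of projective lines, which is trivial by the theorem of Fischer and Grauert \cite{FG}.

The foliations of \cite{FMN} are defined through their plane sections. A plane foliation is a \emph{generalized curve} if its reduction of singularities has no saddle-nodes. An embedding $\iota:(\CC^2,\bo)\to(\CC^{n+1},\bo)$ is a \emph{transversal section} if $\iota^*\om$ does not vanish outside the origin and $\nu_0(\iota^*\om)=\nu_0(\om)$.

\begin{defin}
A non-dicritical foliation $\FF$ is a \emph{generalized hypersurface} when all its transversal sections are non-dicritical generalized curves. It is \emph{cuspidal} if, in addition, the union of its separatrices has a reduced equation $f=z^2+\varphi(\bx)$, with $\nu_0(\varphi)\geq 2$.
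\end{defin}

To translate this definition into a condition on $\om$ we use three standard facts. They serve in \cite{FMN} to show that $\nu_0(\om)=1$.
\begin{enumerate}
\item[(a)] A generic embedding is a transversal section \cite{MM}. In particular, the tangent planes of transversal sections are dense among the planes through $\bo$.
\item[(b)] If $\FF$ is non-dicritical, the separatrices of a transversal section $\iota^*\FF$ extend to separatrices of $\FF$ \cite{CC,CM}. Thus, if $f$ is a reduced equation of the separatrices of $\FF$, then $f\circ\iota$ is one for $\iota^*\FF$.
\item[(c)] If $\eta$ generates a non-dicritical generalized curve and $g$ is a reduced equation of its separatrices, then $\nu_0(\eta)=\nu_0(g)-1$ \cite{CLS}.
\end{enumerate}

\begin{lema}\label{eje}
A generator of a cuspidal foliation satisfies
\begin{equation}\label{cond}
\om(\bo)=0,\qquad \frac{\partial A}{\partial z}(\bo)\neq 0.
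\end{equation}
\end{lema}

\begin{proof}
Let $f_2$ and $Q$ be the quadratic parts of $f$ and of $zA+\sum x_iA_i$. At $e=(\bo,1)$ we have $f_2(e)=1$ and $Q(e)=\partial_zA(\bo)$. Take a transversal section $\iota$ whose tangent plane $L$ satisfies $f_2|_L\not\equiv0$. By (b) and (c), $\nu_0(\om)=\nu_0(\iota^*\om)=1$.

Blow up the origin of the section. Since $\iota^*\FF$ is non-dicritical, $Q|_L\not\equiv 0$, the exceptional line is invariant, and the singular points on it are the zeros of $Q|_L$. At a point of this line where $f_2\neq0$, the line is the only separatrix, so the point is regular by (c). Hence every zero of $Q|_L$ is a zero of $f_2$. By (a) such planes $L$ are dense, so $f_2$ vanishes on $(Q=0)$. Therefore $Q(e)\neq0$.
\end{proof}

Nothing else about generalized hypersurfaces will be needed. The result is the following.

\begin{teorema}\label{principal}
Let $\FF$ be a cuspidal foliation in $(\CC^{n+1},\bo)$ with separatrix $f=z^2+\varphi(\bx)=0$. More generally, let $\FF$ be any foliation that leaves this hypersurface invariant and whose generator satisfies \eqref{cond}. Then $z$ can be replaced by a new coordinate $w$, keeping $\bx$, so that $\FF$ is generated by
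$$
d(w^2+\varphi')+G(\Psi)\cdot w\Psi\left(2\frac{dw}{w}-\frac{d\varphi'}{\varphi'}\right).
$$
Here $\varphi'=u\varphi=\Psi^r$, $u\in\OO_n$ is a unit, $\Psi\in\OO_n$ is not a power, and $G\in\CC\{t\}$.
\end{teorema}

The theorem of \cite{FMN} (Theorem 1.7 of the preprint) is the cuspidal case, with a function $G(\Psi,w)$ of two variables. Its proof starts with a computation on logarithmic forms. It then applies Loray's theorem and the factorization theorem of Mattei and Moussu \cite{MM} to descend to the plane. There it finds a separatrix and applies \cite{CeMo}. Finally it lifts the plane coordinates and compares the new separatrix with the given one. The recent account \cite{GN} follows the same route, and we know of no other proof.

The proof below assumes none of these results and never descends to the plane. Its main point is that, under \eqref{cond}, one blow-up makes $\FF$ regular in the direction of the $z$-axis. A first integral $F$ at that point is a Laurent series in $z$. A majorant argument gives a coordinate $w$ such that $F-w$ contains no positive power of $w$, and then $\om$ is affine in $w$ for degree reasons. For such a form, the invariance of $f$ and the integrability condition are each a short computation.

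Several ideas are borrowed. Lemma \ref{afin} is the order one case of \cite[Theorem 1]{Loray}, and the idea of straightening the foliation where it is transverse to the $z$-axis is Loray's. What we contribute is a power series proof, with no gluing and no deformation theory. Centering the separatrix by a translation, once the form is affine, is also done in \cite{Loray} for plane vector fields. Lemma \ref{factor} is the factorization theorem of \cite{MM}, for which we include a short proof by divisibility.

\section{Proof of Theorem \ref{principal}}

The first lemma does not involve the separatrix.

\begin{lema}\label{afin}
Let $\om$ be an integrable 1-form satisfying \eqref{cond}. There are coordinates $(\bx,w)$ in which, up to a unit,
\begin{equation}\label{formaafin}
\om=2(w+a)\,dw+\alpha+w\beta,
\end{equation}
where $a\in\OO_n$, $a(\bo)=0$, and $\alpha$, $\beta$ are holomorphic 1-forms in $\bx$ alone.
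\end{lema}

\begin{proof}
\emph{Step I: a first integral.} Put $\bx=z\bX$. As $\om(\bo)=0$, we can write $A=zB$ and $A_i=zB_i$, with $B,B_i\in\CC\{\bX,z\}$ and $B(\bo)=\partial_zA(\bo)\neq0$. Then
$$
\frac{\om}{z}=\Big(B+\sum X_iB_i\Big)dz+z\sum B_i\,dX_i .
$$
This integrable form is regular at the origin, it is transverse to the axis $(\bX=\bo)$, and $(z=0)$ is a leaf. By the Frobenius theorem it has a first integral equal to $z$ on that axis. This first integral vanishes on $(z=0)$, so it has the form
$$
F=z\,\big(1+E(\bX,z)\big),\qquad E\in\CC\{\bX,z\},\quad E(\bo,z)=0.
$$

\emph{Step II: the coordinate.} We look for $w$ in the form $z=w(1+q)$. Put $\bY=\bx/w$, so that $\bX=\bY/(1+q)$. Then
$$
F=w\,\big(1+q+H(\bY,w,q)\big),\qquad H=(1+q)\,E\Big(\frac{\bY}{1+q},\,w(1+q)\Big),
$$
where $H\in\CC\{\bY,w,q\}$ and $H(\bo,w,q)=0$.

Since $\bY^Iw^j=\bx^Iw^{j-|I|}$, a power series $g$ in $(\bY,w)$ is also a series in the monomials $\bx^Iw^k$ with $k\geq-|I|$. Let $[g]_+$ be the sum of its terms with $k\geq0$. If $g$ converges, then $[g]_+$ is a power series in $(\bx,w)$ that converges absolutely at a point with non-zero coordinates, so $[g]_+\in\CC\{\bx,w\}$. Consider the equation
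\begin{equation}\label{fijo}
q=-\big[H(\bY,w,q)\big]_+ ,\qquad q\in\CC[[\bY,w]],\quad q(\bo,w)=0.
\end{equation}
Every term of $H$ contains some $Y_i$. Hence each coefficient of $H(\bY,w,q(\bY,w))$ of degree $m$ in $\bY$ is a polynomial, with non-negative integer coefficients, in the coefficients of $H$ and in the coefficients of $q$ of degree less than $m$ in $\bY$. So \eqref{fijo} determines $q$ by induction on $m$.

Let $\widehat H$ be obtained from $H$ by replacing each coefficient by its modulus. As $\widehat H(\bo,w,q)=0$, the implicit function theorem gives a convergent solution of
$$
\hat q=\widehat H(\bY,w,\hat q),\qquad \hat q(\bo,w)=0.
$$
The operator $[\,\cdot\,]_+$ only deletes terms, so the same induction shows that $\hat q$ is a majorant of $q$. Therefore $q$ converges, and $q=[q]_+$ is a holomorphic function of $(\bx,w)$ vanishing on $(\bx=\bo)$. Thus $z=w(1+q)$ is a change of coordinates that fixes the $z$-axis pointwise. By \eqref{fijo},
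\begin{equation}\label{laurent}
F=w\,\big(1+H-[H]_+\big)=w+\sum_{k\geq0}c_k(\bx)\,w^{-k}.
\end{equation}

\emph{Step III: the degree in $w$.} In the new coordinates write $\om=C\,dw+\sum C_i\,dx_i$. Then $C(\bo,w)=A(\bo,w)$ has a simple zero at $w=0$. By the Weierstrass preparation theorem, after dividing $\om$ by a unit we have $C=2(w+a(\bx))$ with $a(\bo)=0$. Take partial derivatives in the coordinates $(\bx,w)$. The relation $\om\wedge dF=0$ gives
$$
C_i=2(w+a)\,\frac{F_{x_i}}{F_w}.
$$
By \eqref{laurent}, $F_{x_i}$ contains no positive power of $w$. Neither does $1/F_w$, which is expanded in $\CC\{\bY,w\}$ as a geometric series in $1-F_w=\sum k\,c_k\,w^{-k-1}$. So the holomorphic function $C_i$ has degree at most one in $w$, and this is \eqref{formaafin}.
\end{proof}

\begin{lema}\label{factor}
Let $\Psi\in\OO_n$ be a non-zero germ that vanishes at $\bo$ and is not a power. If $a\in\OO_n$ and $da\wedge d\Psi=0$, then $a=g(\Psi)$ for some $g\in\CC\{t\}$.
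\end{lema}

\begin{proof}
Write $\Psi=p_1^{m_1}\cdots p_s^{m_s}$, with the $p_j$ irreducible and pairwise coprime. Units have roots of every order, so $\gcd(m_1,\ldots,m_s)=1$. Let $K=\{b\in\OO_n;\ db\wedge d\Psi=0\}$. For $b\in K$, dividing $db\wedge d\Psi=0$ by $p_j^{m_j-1}$ shows that $db\wedge dp_j$ vanishes on $(p_j=0)$. So $b$ is constant there, and every $p_j$ divides $b-b(\bo)$.

We claim that $\Psi$ divides every non-zero $b\in K$ with $b(\bo)=0$. Let $e_j\geq1$ be the exponent of $p_j$ in $b$, and number the factors so that $e_1/m_1$ is the least of the ratios $e_j/m_j$. Then $b^{m_1}/\Psi^{e_1}$ is holomorphic, lies in $K$, and is not divisible by $p_1$. By the previous paragraph it is a unit. Hence $m_1e_j=e_1m_j$ for all $j$. As the $m_j$ have no common divisor, $e_1/m_1$ is an integer. So $e_j\geq m_j$ for all $j$, as claimed.

The map $b\mapsto (b-b(\bo))/\Psi$ therefore sends $K$ to itself. Iterating it from $a$ gives $a=g(\Psi)$ with $g\in\CC[[t]]$. On a line through $\bo$ where $\Psi\not\equiv0$, choose a parameter $\tau$ such that $\Psi=\tau^m$. Then $g(\tau^m)$ is the Taylor series of the restriction of $a$, so $g$ converges.
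\end{proof}

\begin{proof}[Proof of Theorem \ref{principal}]
By Lemmas \ref{eje} and \ref{afin}, we may assume that $\om$ has the form \eqref{formaafin}. Up to a unit, $f$ is a Weierstrass polynomial of degree two in $w$. Translations $w\mapsto w+b(\bx)$ with $b(\bo)=0$ preserve the shape of \eqref{formaafin}. So, completing the square, we may assume that $f$ is a unit times $w^2+\varphi'(\bx)$.

The ideal $(f,\partial_zf)$ does not change if $f$ is multiplied by a unit, or if $z$ is replaced by $w$ with $\bx$ fixed. Hence $(z,\varphi)=(w,\varphi')$. Intersecting with $\OO_n$ gives $\varphi'=u\varphi$, with $u$ a unit.

The part of $\om\wedge d(w^2+\varphi')$ that contains $dw$ is
$$
2\,dw\wedge\big((w+a)\,d\varphi'-w\alpha-w^2\beta\big).
$$
By invariance it is divisible by $w^2+\varphi'$. So the remainder $w(d\varphi'-\alpha)+(a\,d\varphi'+\varphi'\beta)$ is zero. With $\theta=d\varphi'/\varphi'$, this says that $\alpha=d\varphi'$ and $\beta=-a\theta$, that is,
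\begin{equation}\label{casi}
\om=2(w+a)\,dw+(\varphi'-aw)\,\theta=d(w^2+\varphi')+a\,(2\,dw-w\theta).
\end{equation}
Now $d\om=2\,da\wedge dw-w\,da\wedge\theta-a\,dw\wedge\theta$, and integrability reads
$$
0=\om\wedge d\om=2(w^2+\varphi')\;da\wedge dw\wedge\theta .
$$
Thus $da\wedge d\varphi'=0$. Write $\varphi'=\Psi^r$ with $r$ maximal, so that $\Psi$ is not a power and $da\wedge d\Psi=0$. Since $a(\bo)=0$, Lemma \ref{factor} gives $a=\Psi\,G(\Psi)$ with $G\in\CC\{t\}$. Substituting in \eqref{casi} ends the proof.
\end{proof}

\begin{nota}
Condition \eqref{cond} does not follow from $\nu_0(\om)=1$ and the invariance of $f$ alone. The dicritical form $2x\,dz-3z\,dx$ leaves $z^2+x^3=0$ invariant and does not satisfy it. This is why the proof of Lemma \ref{eje} uses more than the order.
\end{nota}

\begin{nota}
The proof of Lemma \ref{afin} also gives the general case of \cite[Theorem 1]{Loray}. If $A(\bo,z)$ vanishes to order $k\geq1$, put $\bx=z^{k+1}\bX$. Then $\om/z^k$ is regular and transverse to the axis, with $(z=0)$ as a leaf. Step II applies with $\bY=\bx/w^{k+1}$ and $\bX=\bY/(1+q)^{k+1}$. In Step III, $C$ is a Weierstrass polynomial of degree $k$, so the $C_i$ have degree at most $k$ in $w$.
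\end{nota}

\section{The quasi-homogeneous case}

When $\varphi$ is quasi-homogeneous, the unit $u$ can be removed. This was observed in \cite{FMN}, using a lemma of Cerveau and Mattei \cite{CeMa}. The change of variables is explicit.

\begin{coro}
In Theorem \ref{principal}, suppose that $\varphi$ is a quasi-homogeneous polynomial. Then, after a further change of the coordinates $\bx$, the conclusion holds with $\varphi'=\varphi$.
\end{coro}

\begin{proof}
Let $\varphi$ have degree $d>0$ for the weights $\lambda_1,\ldots,\lambda_n$, and write $u=e^{v}$ with $v\in\OO_n$. The functions $\tilde x_i=e^{\lambda_iv/d}x_i$ form a system of coordinates, and $\varphi(\tilde{\bx})=u(\bx)\varphi(\bx)=\varphi'(\bx)$.
\end{proof}

\end{document}
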